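\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\bepr}{\noindent{\em Proof.} }
\newcommand{\enpr}{\hfill \rule{.5em}{.5em}\bigskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Div}{{\rm Div}\,}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}
\newcommand{\tm}{t_{\max}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title{Optimal transport, and the exact range of the moment-of-inertia estimate in isentropic gas dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a mono-atomic gas in $\R^d$, D. Serre bounded the space-time integral of $t\rho^{\frac1d}p$ in terms of the mass and the initial moment of inertia. We prove that, for isentropic weak solutions, his inequality holds if and only if the adiabatic exponent satisfies $\gamma>1+\frac1d$. The known range was $\gamma\ge1+\frac2d$, which excludes di-atomic gases.

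We also find the best constant in the original inequality, and the optimal decay rate in time outside an explicit interval of exponents. In three dimensions, the optimal rate is obtained for $\gamma\le\frac75$ and for $\gamma\ge\frac53$. The proofs rest on the convexity in time of an optimal transport functional.
\end{abstract}

\paragraph{Notations.} The unit ball of $\R^d$ is $B$. A {\em density} is a non-negative function $\mu\in L^1(\R^d)$ such that $I[\mu]:=\frac12\int|x|^2\mu\,dx$ is finite. For densities of equal mass, $W^2(\mu,\nu)$ is the minimum of $\int|x-y|^2d\varpi$ over the measures $\varpi$ with marginals $\mu,\nu$. Integrals with no domain are taken over $\R^d$. For a gas of mass density $\rho$, pressure $p$ and adiabatic exponent $\gamma>1$, we set
$$\pi(t)=\int\rho^{\frac1d}p\,dx,\qquad\kappa=\frac{d(\gamma-1)}2,\qquad N=d+(d+2)\kappa.$$
Thus $\kappa=1$ for a mono-atomic gas, and $\kappa=\frac35$ for a di-atomic gas in $\R^3$.

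\section{Introduction}

Compensated Integrability \cite{Ser_DPT} shows that $\pi$ is integrable in time for every inviscid flow of finite mass and energy. In \cite{Ser_proj}, Serre combined this theory with projective transformations and proved that, when $\kappa\ge1$,
\begin{equation}\label{eq:main}
\int_0^{\tm}t\,dt\int\rho^{\frac1d}p\,dx\le c\,M^{\frac1d}\left(\frac14\iint\rho_0(x)\rho_0(x')|x'-x|^2dx\,dx'\right)^{\frac12}.
\end{equation}
Here $M$ is the mass and $\rho_0$ the initial density; the energy does not appear. When $\kappa<1$, he obtained only the growing bound
\begin{equation}\label{eq:old}
\int_0^Tt\pi(t)\,dt=O(T^{1-\kappa}),
\end{equation}
with a constant that involves the energy. The later papers \cite{Ser_mixed,Ser_tori,Ser_bdd} treat other integrands and other domains. To our knowledge, neither (\ref{eq:main}) nor (\ref{eq:old}) has been improved.

The global smooth solutions of \cite{Ser_AIF,Sid} suggest that more is true. For an expanding affine flow, $\pi(t)$ is of order $t^{-1-2\kappa}$, so that $t\pi$ is integrable as soon as $\kappa>\frac12$. Our main result (Theorem \ref{th:main}) is that arbitrary isentropic weak solutions have the same threshold:
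\begin{quote}
{\em For the pressure law $p=A\rho^\gamma$, Inequality (\ref{eq:main}) holds with a constant $c=c(d,\gamma)$ if and only if $\gamma>1+\frac1d$.}
\end{quote}
It comes with decay estimates of the form $\int_t^{\tm}\pi=O(t^{-\beta})$. The table compares the exponents for isentropic flows. The numbers $\kappa_d\in(\frac12,1)$ and $\beta_*$ are explicit, and $\kappa_3>\frac35$.

\begin{center}
\begin{tabular}{c|c|c|c}
range & from \cite{Ser_proj} & this paper & optimal? \\ \hline
$0<\kappa<\kappa_d$ & $\kappa$ & $2\kappa$ & yes, for every global flow \\
$\kappa_d\le\kappa<1$ & $\kappa$ & any $\beta<\beta_*$, where $\beta_*>1$ & not known \\
$\kappa\ge1$ & $1$ & $1+\frac{d+2}N$ & yes
\end{tabular}
\end{center}

The last line holds also for non-isentropic flows whose entropy is bounded below. For such flows we improve (\ref{eq:old}) too, but we do not reach the threshold $\kappa=\frac12$ (Theorem \ref{th:entropy}). Finally, Proposition \ref{p:best} gives the best constant in (\ref{eq:main}) for the mono-atomic gas.

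\paragraph{Plan of the paper.} Section \ref{s:abst} proves a form of Compensated Integrability which holds time by time, and involves an arbitrary reference density. Section \ref{s:gas} applies it to gases. A uniform reference density gives the best constant. The other results use truncations of the rescaled density of the flow itself; these are constructed in the Appendix.

\paragraph{Warning.} All flows take place in the whole space $\R^d$. We assume that the total energy does not increase, but we need no local energy balance. Vacuum, shocks and unbounded densities are allowed.

\section{Divergence-free tensors and optimal transport}\label{s:abst}

\subsection{State of the art}

We use the following facts about densities of equal mass.
\begin{itemize}
\item The optimal plan between $\rho$ and $\mu$ is unique, and is induced by the gradient of a convex function $\phi$ (Brenier \cite{Bre}). The Alexandrov Hessian satisfies $\rho=\mu(\nabla\phi)\det\nabla^2\phi$, $\rho$-almost everywhere (McCann \cite{McC}). The optimal plan depends continuously, for narrow convergence, on marginals that converge for $W$ \cite[Prop. 7.1.3]{AGS}.
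\item If a narrowly continuous curve of densities solves $\partial_t\rho+{\rm div}(\rho u)=0$, then $W(\rho(t_1),\rho(t_2))\le\int_{t_1}^{t_2}\|u\|_{L^2(\rho(t))}dt$ \cite[Thm 8.3.1]{AGS}. If moreover $u$ is smooth and this integral is finite, then almost every trajectory of $u$ exists over $[t_1,t_2]$, and the flow map transports $\rho$ \cite[Prop. 8.1.8]{AGS}.
\end{itemize}
The proof in \cite{Ser_DPT} solves a transport problem in space-time. We solve one in space, at each time. The argument below adapts the proof of the semi-concavity of $W^2$ along geodesics \cite[Thm 7.3.2]{AGS} to curves accelerated by a positive stress.

\subsection{A convexity theorem}

Consider a symmetric, positive semi-definite tensor
$$S=\begin{pmatrix}\rho&m^T\\ m&Q\end{pmatrix}\in L^\infty(t_1,t_2;L^1(\R^d)),\qquad{\rm Div}_{t,x}S=0,$$
where $t\mapsto\rho(t)$ is a narrowly continuous curve of densities of mass $M>0$. This curve is Lipschitz for $W$, because $|m|^2\le\rho\,\Tr Q$. Given a density $\mu$ of mass $M$, let $\nabla\phi_t$ be the optimal map from $\rho(t)$ to $\mu$. The {\em maximal covariance} is
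$$\cC_\mu(t):=\max_\varpi\int x\cdot y\,d\varpi=I[\rho(t)]+I[\mu]-\frac12W^2(\rho(t),\mu),$$
where $\varpi$ has marginals $\rho(t)$ and $\mu$.

\begin{quote}
\begin{thm}\label{th:conv}
The function $\cC_\mu$ is convex and, in the sense of measures,
\begin{equation}\label{eq:conv}
\cC_\mu''\ge f(t):=d\int_{\{\rho(t)>0\}}\left(\frac{\det S(t,x)}{\mu(\nabla\phi_t(x))}\right)^{\frac1d}dx.
\end{equation}
\end{thm}
\end{quote}

\bepr {\em The smooth case.} Assume that $S$ is smooth, that $\rho>0$, that $\mu$ has compact support, and that $\sigma:=Q-m\otimes m/\rho$ is continuous in time with values in $W^{1,1}(\R^d)$. The velocity $u=m/\rho$ and the acceleration $a=\partial_tu+u\cdot\nabla u$ satisfy $\rho a=-\Div\sigma$.

Fix $t$, and let $X_s$ be the flow map from time $t$ to time $t+s$. The pair $(X_s,\nabla\phi_t)$ pushes $\rho(t)$ onto a plan between $\rho(t+s)$ and $\mu$, which is optimal for $s=0$. By Taylor's formula,
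$$\cC_\mu(t+h)+\cC_\mu(t-h)-2\cC_\mu(t)\ge\int_{-h}^h(h-|s|)\,ds\int a(t+s,X_s)\cdot\nabla\phi_t\,\rho(t)\,dx.$$
As $s\to0$, $a(t+s,X_s)$ tends to $a(t,\cdot)$ almost everywhere. Its norm in $L^1(\rho(t))$ equals $\|\Div\sigma(t+s)\|_1$, which converges too. The convergence thus holds in $L^1(\rho(t))$. Since $\nabla\phi_t$ is bounded, the lower limit of the second difference quotient is at least
$$-\int\Div\sigma\cdot\nabla\phi_t\,dx\ge\int\sigma:\nabla^2\phi_t\,dx\ge d\int(\det\sigma\det\nabla^2\phi_t)^{\frac1d}dx=f(t).$$
Here we integrated by parts with a cut-off, dropped the non-negative singular part of the Hessian, and used $\det S=\rho\det\sigma$. By Schwarz's criterion, the continuous function $\cC_\mu$ is convex. The measure $\cC_\mu''$ dominates the pointwise second derivative, whence (\ref{eq:conv}).

\medskip

{\em The general case.} Let $S_n$ be the mollification of $S$ at scale $1/n$. We use a compactly supported kernel in time, and in space a kernel proportional to $\exp(-\sqrt{1+|x|^2})$. Then $\rho_n>0$ and
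$$|\nabla\rho_n|\le C_n\rho_n,\qquad|m_n|+|\nabla m_n|\le C_n\sqrt{\rho_n\Tr Q_n},\qquad|\nabla Q_n|\le C_n\Tr Q_n.$$
Hence $|\sigma_n|+|\nabla\sigma_n|\le C_n\Tr Q_n$. As $\Tr Q_n$ is continuous in time with values in $L^1$, so are $\sigma_n$ and $\nabla\sigma_n$. Let $\mu_n$ be the restriction of $\mu$ to $nB$, renormalized to mass $M$. The smooth case applies to $(S_n,\mu_n)$.

We have $\rho_n(t)\to\rho(t)$ for $W$, locally uniformly in $t$, and $\mu_n\to\mu$ for $W$ and in $L^1$. So the maximal covariances converge locally uniformly, and the optimal plans $\varpi_n$ at time $t$ converge narrowly to the optimal plan $\varpi$. By Fatou's Lemma, it is enough to show that $\liminf f_n(t)\ge f(t)$ for almost every $t$.

Along a subsequence, and for almost every $t$, $S_n(t)\to S(t)$ in $L^1$ and almost everywhere. Write
$$f_n(t)=d\int F_n(x)G_n(y)\,d\varpi_n,\qquad F_n=\frac{(\det S_n)^{\frac1d}}{\rho_n},\quad G_n=\mu_n^{-\frac1d},$$
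and define $F,G$ likewise, with the value $0$ where $\rho$ or $\mu$ vanishes. Truncate all these functions at a level $k$. The marginals converge in $L^1$, so that replacing $F_n,G_n$ by $F,G$ makes an error $o(1)$. For the same reason, we may approximate the truncated $F,G$ by bounded continuous functions in $L^1(\rho(t))$ and $L^1(\mu)$, with an error that is small uniformly for large $n$. Narrow convergence then gives
$$\liminf f_n(t)\ge d\int\min(F,k)\min(G,k)\,d\varpi.$$
It remains to let $k\to+\infty$. \enpr

\section{Application to gas dynamics}\label{s:gas}

\subsection{Admissible flows}

A {\em flow} is a distributional solution, with $\rho,p\ge0$, of
$$\partial_t\rho+{\rm div}(\rho u)=0,\qquad\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla p=0$$
in $(0,\tm)\times\R^d$, with the two following properties. The map $t\mapsto\rho(t)$ is a narrowly continuous curve of densities of mass $M>0$ over $[0,\tm)$. The energy
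$$E(t)=\frac12\int\rho|u|^2dx+U(t),\qquad U(t):=\frac1{\gamma-1}\int p\,dx,$$
agrees almost everywhere with a bounded non-increasing function. The flow is {\em isentropic} if $p=A\rho^\gamma$, and {\em global} if $\tm=+\infty$.

We write $I(t)=I[\rho(t)]$ and $I_0=I(0)$. The origin is put at the center of mass of $\rho_0$, so that the right-hand side of (\ref{eq:main}) is $cM^{\frac1d}\sqrt{MI_0}$.

Testing against cut-offs of $|x|^2$ gives $I'=\int\rho u\cdot x$ and $I''=\int\rho|u|^2+2\kappa U$. Introduce
$$K=\frac12\int\rho\left|u-\frac xt\right|^2dx,\qquad J=t^2(K+U)=t^2E-tI'+I.$$
Since $E'\le0$, we obtain the classical inequality (see \cite{Che,Ser_proj})
\begin{equation}\label{eq:J}
J'\le2(1-\kappa)tU,\qquad J(0^+)=I_0.
\end{equation}
Next we consider the rescaled density $r(t,y)=t^d\rho(t,ty)$, whose convergence as $t\to+\infty$ is studied in \cite{CCH}. It is transported by the field $(u(t,ty)-y)/t$, and therefore
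\begin{equation}\label{eq:speed}
W(r(t_1),r(t_2))\le\int_{t_1}^{t_2}\sqrt{2K}\,\frac{dt}t.
\end{equation}
For a density $\mu$ of mass $M$, set
$$h_\mu(t)=\frac12W^2(r(t),\mu)=\frac{I(t)}{t^2}+I[\mu]-\frac{\cC_\mu(t)}t,\qquad D=t\frac d{dt}.$$
Using $D(D+1)h=t(th)''$ and (\ref{eq:speed}), we find
\begin{equation}\label{eq:h}
D(D+1)h_\mu=2K+2\kappa U-t\,\cC_\mu'',\qquad|Dh_\mu|\le2\sqrt{h_\mu K}.
\end{equation}
In particular $Dh_\mu$ has locally bounded variation. Bounds that hold almost everywhere pass to its one-sided limits.

The mass-momentum tensor has determinant $\rho p^d$. Theorem \ref{th:conv} thus gives
\begin{equation}\label{eq:R}
\mu\le R\quad\Longrightarrow\quad\cC_\mu''\ge dR^{-\frac1d}\pi.
\end{equation}

\subsection{Mono-atomic gas: the best constant}

The quotient $\cC_\mu(t)/t$ is the maximal covariance of $r(t)$ and $\mu$. It is a Lipschitz function of $r(t)$ for $W$, with constant $\sqrt{2I[\mu]}$. Hence (\ref{eq:speed}) yields $|t\cC_\mu'-\cC_\mu|\le2\sqrt{I[\mu]J}$.

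Take for $\mu$ the uniform density on $B$, for which $I[\mu]=\frac{dM}{2(d+2)}$. Since $(t\cC_\mu'-\cC_\mu)'=t\cC_\mu''$, (\ref{eq:R}) gives, for almost every $T<\tm$,
\begin{equation}\label{eq:Y}
Y(T):=\int_0^Tt\pi\,dt\le\frac{c_d}2M^{\frac1d+\frac12}\left(\sqrt{I_0}+\sqrt{J(T)}\right),\qquad c_d:=\sqrt{\frac8{d(d+2)}}\,|B|^{-\frac1d}.
\end{equation}

\begin{quote}
\begin{prop}\label{p:best}
If $\kappa\ge1$, every flow satisfies (\ref{eq:main}) with $c=c_d$. For the full Euler system of a mono-atomic gas, no smaller constant works.
\end{prop}
\end{quote}

\bepr By (\ref{eq:J}), $J\le I_0$, and (\ref{eq:Y}) gives the first claim. For the second, let $\lambda(t)=\sqrt{(t-1)^2+\epsilon^2}$, so that $\lambda''=\epsilon^2\lambda^{-3}$. The formul\ae
$$\rho=\lambda^{-d}{\bf 1}_{|x|<\lambda},\qquad u=\frac{\lambda'}\lambda x,\qquad p=\frac{\epsilon^2}{2\lambda^{d+2}}\left(1-\frac{|x|^2}{\lambda^2}\right)_+$$
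define a mono-atomic flow, which conserves energy and entropy locally. We have $\pi=\frac{|B|}{d+2}\lambda''$, so the left-hand side of (\ref{eq:main}) is $\frac{|B|}{d+2}(1+\lambda(0))$. With $c=c_d$, the right-hand side is $\frac{2|B|}{d+2}\lambda(0)$. The ratio tends to $1$ as $\epsilon\to0$. \enpr

\subsection{Flows with entropy bounded below}

We now assume $p\ge A\rho^\gamma$ for some $A>0$. For the full Euler system, this is the minimum entropy principle \cite{Tad}. It prevents the mass from concentrating, which we exploit through the following lemma, proved in the Appendix.

\begin{quote}
\begin{lem}\label{l:trunc}
Let $z\in L^\gamma$ be a density, and $Z(\lambda)=\int_{\{z>\lambda\}}z^\gamma$. For every $R>0$ there is a density $\mu\le R$, of the same mass, such that
\begin{align}
W^2(z,\mu)&\le CR^{-2N/d^2}Z(R/2)^{1+\frac2d},\label{eq:t1}\\
Z(2R)&\le C\left(\int z^\gamma-\int\mu^\gamma\right),\label{eq:t2}\\
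\int\mu^{\gamma+\frac1d}&\le C\int_0^R\lambda^{\frac1d-1}Z(\lambda)\,d\lambda,\label{eq:t3}
\end{align}
where $C=C(d,\gamma)$.
\end{lem}
\end{quote}

\begin{quote}
\begin{thm}\label{th:entropy}
Consider a flow such that $p\ge A\rho^\gamma$.
\begin{enumerate}
\item[(i)] If $\kappa\ge1$, then for $0<t<\tm$,
$$\int_t^{\tm}\pi\le C(d,\gamma)\,A^{-\frac{d+2}{2N}}I_0^{1+\frac1N}\,t^{-1-\frac{d+2}N}.$$
The exponent is optimal: there is a global isentropic flow for which $t^\beta\int_t^\infty\pi$ is unbounded as $t\to+\infty$, whenever $\beta>1+\frac{d+2}N$.
\item[(ii)] If $\kappa<1$, then $\int_t^{\tm}\pi=O(t^{-2\kappa+d\kappa/N})$ for $t\ge e$, with a constant that depends only on $d,\gamma,A,I_0$ and $E(0^+)$.
\end{enumerate}
\end{thm}
\end{quote}

\bepr Let $t<\tm$, and suppose that $K+U\le\epsilon$ almost everywhere in $(t/e,t)$. Choose a time $t_1$ in this interval such that $z=r(t_1)$ satisfies $\int z^\gamma\le(\gamma-1)t^{2\kappa}\epsilon/A$. Apply Lemma \ref{l:trunc} with
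$$R^{\frac1d}=(t^{2\kappa}/A)^{\frac{d+2}{2N}}\epsilon^{\frac1N}.$$
Then $W^2(z,\mu)\le C\epsilon$. By (\ref{eq:speed}) and (\ref{eq:h}), $h_\mu+|Dh_\mu|\le C\epsilon$ in the whole interval. Integrating (\ref{eq:h}) against $dt/t$ and using (\ref{eq:R}), we get
$$\int_{t/e}^t\pi\le CR^{\frac1d}\epsilon=C(t^{2\kappa}/A)^{\frac{d+2}{2N}}\epsilon^{1+\frac1N}.$$
If $\kappa\ge1$, we take $\epsilon=e^2I_0t^{-2}$. If $\kappa<1$, (\ref{eq:J}) shows that $t^{2\kappa-2}J$ is non-increasing and that $J(1^+)\le I_0+E(0^+)$. For $t\ge e$ we may then take $\epsilon=C(I_0+E(0^+))t^{-2\kappa}$. Both upper bounds follow by summing geometric series.

\medskip

For the optimality, we start from the classical affine flow (see \cite{Sid}) with $A=1$,
\begin{equation}\label{eq:aff}
\rho^{\gamma-1}=\frac{\gamma-1}{2\gamma\lambda^{2\kappa}}\left(1-\frac{|x|^2}{\lambda^2}\right)_+,\qquad u=\frac{\lambda'}\lambda x,\qquad\lambda''=\lambda^{-1-2\kappa},
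\end{equation}
where $\lambda(0)=1$ and $\lambda'(0)=0$. It is global, and $\lambda\le1+Ct$. Given $\iota,T>0$, set $\ell=\iota^{\kappa/N}T^{d/N}$ and $\delta=\iota\ell^{-d-2}$, so that $\delta^{\gamma-1}=(\ell/T)^2$. Then $\delta\rho(t/T,x/\ell)$ is the density of another isentropic flow with $A=1$. Up to fixed factors, its moment of inertia, mass and energy are $\iota$, $\iota\ell^{-2}$ and $\iota T^{-2}$, and
$$\int_T^{2T}\pi={\rm cst}\cdot\iota^{1+\frac1N}T^{-1-\frac{d+2}N}.$$
Take $\iota_n=2^{-n}$, and $T_n\ge e^{n^2}$ increasing so fast that $\ell_{n+1}\ge4\ell_n\ge4$ and $C\ell_n/T_n\le2^{-n-2}$. By a Galilean transformation, center the $n$-th flow at $(2\ell_n+(1-2^{-n})t)\vec e_1$. The supports are pairwise disjoint for all $t\ge0$. The sum of these flows is therefore a flow, of finite mass, energy and moment of inertia. It has the required property along the sequence $T_n$. \enpr

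\subsection{Isentropic gases}

\begin{quote}
\begin{thm}\label{th:main}
If $\gamma>1+\frac1d$, every isentropic flow satisfies (\ref{eq:main}), with a constant $c$ that depends only on $d$ and $\gamma$.

If $1<\gamma\le1+\frac1d$, the left-hand side of (\ref{eq:main}) is infinite for every global isentropic flow.
\end{thm}
\end{quote}

We deduce it from a decay estimate. Let $\kappa_d$ be the positive root of the quadratic equation $2(1-\kappa)(N+1)=3d\kappa$. Comparing both sides at $\kappa=0,\frac12,1$ shows that $\frac12<\kappa_d<1$. Define also
$$\beta_*=\frac{2+4\kappa}3-\frac{(3d+2)\kappa-2}{3N},\qquad t_*=A^{-\frac12}M^{-\frac\kappa d}\left(\frac{I_0}M\right)^{\frac{1+\kappa}2}.$$

\begin{quote}
\begin{thm}\label{th:decay}
Let $\beta=2\kappa$ if $\kappa<\kappa_d$, and let $\beta\in(0,\beta_*)$ if $\kappa_d\le\kappa<1$. Every isentropic flow satisfies, for $t_*\le t<\tm$,
\begin{equation}\label{eq:decay}
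\int_t^{\tm}\pi\le C(d,\gamma,\beta)\,\frac{M^{\frac1d}\sqrt{MI_0}}{t_*}\left(\frac t{t_*}\right)^{-\beta}.
\end{equation}
Conversely, every global isentropic flow satisfies $\pi(t)\ge c\,t^{-1-2\kappa}$ for $t\ge1$, with some $c>0$.
\end{thm}
\end{quote}

\noindent{\em Proof of Theorem \ref{th:decay}.} The lower bound is elementary. Since $I''$ is bounded, half of the mass lies in a ball of radius $O(t)$, and we apply H\"older's inequality.

For the upper bound, we take $M$, $\sqrt{I_0/M}$ and $t_*$ as units of mass, length and time. Then $M=I_0=A=1$. We fix a number $q$ such that
\begin{equation}\label{eq:q}
0<q<\min\left(\kappa,\frac23(1-\kappa)\right).
\end{equation}
The constants $C$ depend only on $d,\gamma,q$.

\paragraph{Step 1: short times.} From $\rho^\gamma\le\rho+\rho^{\gamma+\frac1d}$ we have $U\le C(1+\pi)$. For $T\le e^2$, (\ref{eq:J}) gives $J(T)\le C(1+Y(T))$. On the other hand, (\ref{eq:Y}) says that $Y(T)$ is finite and bounded by $C(1+\sqrt{J(T)})$. Therefore
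\begin{equation}\label{eq:short}
Y(T)+J(T)\le C\qquad\hbox{for a.e. }T<\min(e^2,\tm).
\end{equation}
This bound does not involve the energy. We may now assume $\tm>e^2$.

\paragraph{Step 2: two differential inequalities.} Fix $T\in(e^2,\tm)$. We use the variable $s=\log t\in(0,L)$, where $L=\log T$, so that $D=d/ds$. Set
$$V(\mu)=\frac1{\gamma-1}\int\mu^\gamma,\qquad k=t^{2\kappa}K,\qquad\cG=t^{2\kappa-2}J=k+V(r),\qquad H_\mu=t^{2\kappa}h_\mu.$$
Inequality (\ref{eq:J}) becomes $D\cG\le-2(1-\kappa)k$, and $\cG\le C$ by (\ref{eq:short}). Our basic reference density is the terminal one, $z=r(T)$, and we put $g=\cG-V(z)$. The functional $V$ is lower semi-continuous for narrow convergence. Hence $V(z)\le\cG(L^-)\le C$ and
\begin{equation}\label{eq:g}
0\le g\le C,\qquad Dg\le-2(1-\kappa)k,\qquad\mathop{\rm ess\,lim\,sup}_{s\uparrow L}k\le g(L^-).
\end{equation}

Let $\mu\in L^\gamma$ be a density of mass $1$, and $\eta(y)=\mu(\nabla\phi_t(ty))$. The map $y\mapsto\nabla\phi_t(ty)$ pushes $r$ onto $\mu$, so $\int r\eta^a=\int\mu^{1+a}$ for $a>0$. From (\ref{eq:h}) and (\ref{eq:conv}),
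$$t^{2\kappa}D(D+1)h_\mu\le2k-d\int r^\gamma\left(\theta^{\frac1d}-1\right)dy,\qquad\theta:=\frac r\eta.$$
The function
$$\Phi(\theta)=d\left(\theta^{\frac1d}-1\right)-\frac{1-\theta^{1-\gamma}}{\gamma-1}$$
is positive for $\theta\ne1$, because $\log\theta$ lies between its two terms. Let us write $\cD_\mu=\int r^\gamma\Phi(\theta)\,dy\ge0$. The integral term above equals $\cD_\mu+V(r)-V(\mu)$, and $V(r)=V(z)+g-k$. With $P(X)=(X-2\kappa)(X+1-2\kappa)$, we arrive at
\begin{equation}\label{eq:key}
P(D)H_\mu+\cD_\mu+V(z)-V(\mu)\le3k-g.
\end{equation}
We record two more facts. By (\ref{eq:h}),
\begin{equation}\label{eq:DH}
|DH_\mu|\le C(H_\mu+\sqrt{H_\mu k}).
\end{equation}
Also $\theta^{\frac1d}\le C\Phi(\theta)$ for $\theta\ge2$. Separating the regions $\theta\ge2$ and $\theta<2$, we get
\begin{equation}\label{eq:pi}
\mu\le R\quad\Longrightarrow\quad\int r^{\gamma+\frac1d}dy\le CR^{\frac1d}\cD_\mu+C\int\mu^{\gamma+\frac1d}.
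\end{equation}

\paragraph{Step 3: decay of $g$.} Write $H=H_z$ and $\hat f=\int_0^Le^{qs}f\,ds$. By (\ref{eq:speed}),
$$\sqrt{H(s)}\le\int_s^Le^{-\kappa(s'-s)}\sqrt{k(s')}\,ds'.$$
Since $k\le C$, this and (\ref{eq:DH}) show that $H$ and $DH$ are bounded by $C$, and vanish at $s=L^-$. Young's convolution inequality gives
$$\hat H\le\frac{4\hat k}{(q+2\kappa)^2}.$$
Multiply (\ref{eq:key}), with $\mu=z$, by $e^{qs}$ and integrate. There is no boundary term at $L$, and we obtain $P(-q)\hat H\le3\hat k-\hat g+C$. As $P(-q)=(q+2\kappa)(q+2\kappa-1)$, it follows that
$$\hat g\le\Gamma\hat k+C,\qquad\Gamma=3+\frac{4(1-q-2\kappa)_+}{q+2\kappa}.$$
In the other direction, (\ref{eq:g}) gives $2(1-\kappa)\hat k\le q\hat g+C$.

We claim that $q\Gamma<2(1-\kappa)$. If $q+2\kappa\ge1$, this is (\ref{eq:q}). Otherwise $4q\le2(q+2\kappa)$ implies
$$q\Gamma\le3q+2(1-q-2\kappa)=2+q-4\kappa<2(1-\kappa).$$
All the integrals are finite, because $L$ is. Since $g$ is non-increasing, we conclude that
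\begin{equation}\label{eq:hat}
\hat g+\hat k+\hat H\le C,\qquad g(L^-)\le Ce^{-qL}.
\end{equation}

\paragraph{Step 4: integrability of the terminal density.} Let $2\le j\le L$, and let $\mu$ be such that $V(\mu)\le V(z)$. Integrate (\ref{eq:key}) over $(0,L)$ against a non-negative cut-off, which equals $1$ on $[j-1,j]$ and is supported in $(j-2,j+1)$. Move the derivatives onto the cut-off, and use
$$H_\mu\le2H+e^{2\kappa s}W^2(z,\mu).$$
Boundary terms occur only if $L<j+1$. By (\ref{eq:DH}) and (\ref{eq:g}), they are bounded by $C(e^{2\kappa L}W^2(z,\mu)+g(L^-))$. With (\ref{eq:hat}), this yields
\begin{equation}\label{eq:win}
\int_{j-1}^j\cD_\mu\,ds+V(z)-V(\mu)\le C\left(e^{-qj}+e^{2\kappa j}W^2(z,\mu)\right).
\end{equation}
Define
$$\omega=\frac{d(d\kappa-q)}N>0,\qquad R_j=R_0e^{\omega j},\qquad\delta=\frac{\log4}\omega.$$
Let $\mu_j$ be given by Lemma \ref{l:trunc} for $z$ and $R_j$; it satisfies $V(\mu_j)\le V(z)$ by (\ref{eq:t2}). We claim that for suitable $\Lambda$ and $R_0$, depending only on $d,\gamma,q$,
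\begin{equation}\label{eq:ind}
Z(R_j/2)\le\Lambda e^{-qj}\qquad\hbox{for all real }j\in[0,L].
\end{equation}
Since $Z\le(\gamma-1)V(z)\le C$, this holds for $j\le2+\delta$ if $\Lambda$ is large, whatever $R_0$. Suppose that it holds for some $j\in[2,L]$. Because $2N\omega/d^2=2\kappa-2q/d$, (\ref{eq:t1}) gives
\begin{equation}\label{eq:Wj}
e^{2\kappa j}W^2(z,\mu_j)\le C\Lambda^{1+\frac2d}R_0^{-2N/d^2}e^{-qj}\le e^{-qj},
\end{equation}
provided that $R_0$ is large in terms of $\Lambda$. Then (\ref{eq:win}) and (\ref{eq:t2}) give $Z(2R_j)\le C_1e^{-qj}$, where $C_1$ depends neither on $\Lambda$ nor on $R_0$. But $2R_j=R_{j+\delta}/2$. Choosing first $\Lambda\ge C_1e^{q\delta}$, and then $R_0$, we obtain (\ref{eq:ind}) by induction.

\paragraph{Step 5: conclusion.} Suppose that $q\ne\omega/d$, and set $b=(\omega/d-q)_+$. For $2\le j\le L$, (\ref{eq:win}) and (\ref{eq:Wj}) give
$$R_j^{\frac1d}\int_{j-1}^j\cD_{\mu_j}ds\le Ce^{bj},$$
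while (\ref{eq:t3}) and (\ref{eq:ind}) give
$$\int\mu_j^{\gamma+\frac1d}\le C+C\int_0^je^{(\omega/d-q)s}ds\le Ce^{bj}.$$
Insert both in (\ref{eq:pi}). Since $\pi\,dt=e^{-2\kappa s}\left(\int r^{\gamma+\frac1d}dy\right)ds$, we find
$$\int_{e^{j-1}}^{e^j}\pi\,dt\le Ce^{-(2\kappa-b)j}.$$
The condition $q>\omega/d$ is equivalent to $q>q_0:=\frac{d\kappa}{N+1}$, and $q_0<\kappa$.

If $\kappa<\kappa_d$, then $q_0<\frac23(1-\kappa)$. We can choose $q>q_0$ in (\ref{eq:q}), and then $b=0$. If $\kappa\ge\kappa_d$, then $\frac23(1-\kappa)\le q_0<\kappa$, and $2\kappa-b$ tends to $\beta_*$ as $q$ increases to $\frac23(1-\kappa)$. In both cases we can achieve $2\kappa-b\ge\beta$.

We sum over $j=L,L-1,\ldots$, and use (\ref{eq:short}) for the times less than $e^2$. The constants do not depend on $T$, and letting $T\to\tm$ gives (\ref{eq:decay}). \enpr

\noindent{\em Proof of Theorem \ref{th:main}.} If $\kappa\le\frac12$, the lower bound in Theorem \ref{th:decay} shows that $\int_0^\infty t\pi=+\infty$ for every global flow. Such flows exist, by (\ref{eq:aff}).

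The case $\kappa\ge1$ is Proposition \ref{p:best}. Let $\frac12<\kappa<1$. Since $N>d(1+\kappa)$,
$$3N(\beta_*-1)=(4\kappa-1)N-(3d+2)\kappa+2>d(4\kappa^2-1)+2(1-\kappa)>0.$$
Thus Theorem \ref{th:decay} applies with some $\beta>1$. When $M=I_0=A=1$, (\ref{eq:short}) and (\ref{eq:decay}) give
$$\int_0^{\tm}t\pi\,dt\le C+C\sum_{n\ge0}e^{(1-\beta)n}\le c(d,\gamma).$$
Both sides of (\ref{eq:main}) scale in the same way under a change of units, so the general case follows. \enpr

\paragraph{Comments.}
\begin{enumerate}
\item For $d=3$, we have $\kappa_3=(\sqrt{369}-7)/20>\frac35$. For an isentropic di-atomic gas, the bound $O(T^{2/5})$ of (\ref{eq:old}) is replaced by (\ref{eq:main}), and $\int_t^\infty\pi$ is exactly of order $t^{-6/5}$ for every global flow. If the entropy is only bounded below, Theorem \ref{th:entropy} gives $O(T^{1/10})$ in (\ref{eq:old}).
\item For $\kappa\le\frac12$, the growth of $\int_0^Tt\pi$ is now known for every global isentropic flow. It is of order $T^{1-2\kappa}$, or $\log T$ when $\kappa=\frac12$.
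\item For a mono-atomic gas with entropy bounded below, $t^\alpha\pi$ is integrable at infinity for $\alpha<\frac{3d+4}{2d+2}$, and in general not for larger $\alpha$. The estimate of \cite{Ser_proj} corresponds to $\alpha=1$.
\item Inequalities (\ref{eq:g}) and (\ref{eq:key}) have the form of those satisfied by an inertial gradient system with vanishing damping and a convex potential. The convexity here is McCann's displacement convexity \cite{McC}. The factor $\frac23$ in (\ref{eq:q}) is the analogue of that found by Attouch, Chbani and Riahi \cite{ACR} for Nesterov's equation with subcritical damping.
\item Two questions are left open. We do not know the optimal decay rate when $\kappa_d\le\kappa<1$. Nor do we know whether (\ref{eq:main}) holds for the non-isentropic Euler system when $\frac12<\kappa<1$. Steps 1 and 2 use in an essential way that $p$ is a function of $\rho$.
\end{enumerate}

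\subsection*{Appendix: Proof of Lemma \ref{l:trunc}}

Let $\Omega=\{z\le R/2\}$ and $m=\int_{\Omega^c}z$. If $m=0$, take $\mu=z$. Otherwise, let $\ell$ be the radius of a ball of volume $4m/R$. Since $|\Omega^c|\le2m/R$, every ball $B(x,\ell)$ meets $\Omega$ in a set of measure at least $2m/R$.

Spread each element of mass $(z(x)-R)_+dx$ uniformly over $B(x,\ell)\cap\Omega$. This produces a density $\nu$ carried by $\Omega$, with $\nu\le R/2$ and $\int\nu=\int(z-R)_+\le m$. We set $\mu=\min(z,R)+\nu$. It has the same mass as $z$, and $\mu\le R$.

The construction shows that $W^2(z,\mu)\le m\ell^2\le Cm^{1+\frac2d}R^{-\frac2d}$. Since $m\le(R/2)^{1-\gamma}Z(R/2)$ and $(\gamma-1)(1+\frac2d)+\frac2d=2N/d^2$, this is (\ref{eq:t1}).

For $a>1$, the mean value theorem gives
$$\int\mu^a\le\int\min(z,R)^a+aR^{a-1}\int(z-R)_+.$$
With $a=\gamma$, we deduce
$$\int z^\gamma-\int\mu^\gamma\ge\int_{\{z>R\}}\left(z^\gamma-R^\gamma-\gamma R^{\gamma-1}(z-R)\right).$$
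The integrand is non-negative, and at least $z^\gamma/C$ where $z>2R$. This proves (\ref{eq:t2}). With $a=\gamma+\frac1d$, we deduce
$$\int\mu^{\gamma+\frac1d}\le C\int z^\gamma\min(z,R)^{\frac1d}=\frac Cd\int_0^R\lambda^{\frac1d-1}Z(\lambda)\,d\lambda,$$
which is (\ref{eq:t3}). \enpr

\end{document}
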